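# One-dimensional open quantum systems with tensor network methods: all separations between trajectories, density operators, and local purifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum trajectories (QTs), matrix product density operators (MPDOs), and locally purified tensor networks (LPTNs) are the three standard tensor network approaches to the Lindblad master equation. Benchmarks by Jaschke, Montangero, and Carr indicate that they complement each other. We prove a complete version of this statement. A small LPTN is always a small MPDO, and we show that every pattern of success and failure compatible with this fact occurs for a time-independent nearest-neighbor Lindblad equation. Success means an exact representation of polynomial bond dimension at all times. Failure means an error close to one at stretched-exponential bond dimension, for every unraveling or every choice of ancillas. We also bound the cost of enforcing positivity. Every MPDO of constant bond dimension on $L$ sites is close in trace distance to an LPTN of bond dimension $\exp[O(L^{1/3}\log^2L)]$, while explicit examples require $\exp[L^{\Omega(1)}]$. Finally, every MPDO of bond dimension $D$ obeys two area laws: its mutual information is at most $\log D$, and its entanglement of purification is $O(\sqrt D\log D)$. The second area law fails for every Rényi index below one.

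## I. Introduction

A tensor network simulation of an open quantum chain begins with a choice of representation. QTs sample pure states [2], each stored as a matrix product state (MPS). MPDOs store the density matrix itself [3], and LPTNs store a purification, which guarantees positivity [4]. Jaschke, Montangero, and Carr implemented all three in one library [1]. They found LPTNs preferable for a thermal Ising chain, MPDOs preferable for exciton transport, and QTs attractive for a Bose-Hubbard double well. They concluded that one should have all three available. Finite benchmarks cannot tell whether such differences are asymptotic, or whether a better unraveling or purification would remove them.

Several works compare QTs with MPDOs [5,6] or study the choice of unraveling [7–9]. Vovk and Pichler gave dynamics for which trajectories are exponentially cheaper than MPDOs [8]. A separation in the opposite direction has to cover all unravelings, including adaptive ones.

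For MPDOs and LPTNs, De las Cuevas *et al.* showed that the bond dimension of an *exact* purification is not bounded by any function of the MPDO bond dimension [10]. For diagonal states, purifications correspond to positive semidefinite (psd) factorizations [11]. Strong lower bounds on these are due to Lee, Raghavendra, and Steurer [12] and have recently been strengthened [13]. Simulations only need approximations, however, and the separation disappears for a range of Schatten $p$-norms with $p>1$ [14]. We treat the trace norm, which controls expectation values. To our knowledge, neither a superpolynomial lower bound nor a subexponential upper bound was known there at constant MPDO bond dimension.

A related question is which correlations an MPDO can carry. A suitable area law for the Rényi entanglement of purification implies an efficient MPDO [15], and LPTNs obey an area law for the mutual information [16]. Whether the bond dimension of a general MPDO bounds even the mutual information is recorded as unknown in Ref. [17].

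Section II defines the comparison and states three theorems that address these questions. Section III derives bounds for each representation. Section IV constructs the Lindblad equations that separate the methods, and Sec. V concludes. Appendix A proves the psd-rank estimate that we use. All results are analytical.

## II. Theoretical Setting and Results

We consider an open chain of $L$ sites with fixed local dimension $d$. It starts in a pure product state and evolves under

$$
\dot\rho=\mathcal L(\rho)=-\mathrm i[H,\rho]+\sum_\nu\Big(L_\nu\rho L_\nu^\dagger-\tfrac12\{L_\nu^\dagger L_\nu,\rho\}\Big). \tag{1}
$$

We write $\Delta(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$ for the trace distance, $\|\cdot\|_2$ for the Hilbert-Schmidt norm, and $\|\cdot\|$ for the operator or vector norm. The symbol $\log$ denotes the binary logarithm.

The *rank* of an operator across a cut $A|B$ is its operator Schmidt rank, the least number of product operators that sum to it. The MPDO bond dimension is the largest rank over all cuts of the chain.

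The *purification rank* of $\rho$ is the least rank of an operator $X$ with $\rho=XX^\dagger$, where each side may have an arbitrary ancilla. It does not increase when we trace out subsystems or condition on a measurement on one side of the cut. An LPTN of bond dimension $\chi$ is a normalized state $XX^\dagger$ in which $X$ has rank at most $\chi$ across every cut. It is an MPDO of bond dimension at most $\chi^2$. The entanglement of purification $E_P$ is the least entanglement entropy of a purification [18].

The trace distance of two pure states is the sine of the angle between them. Therefore

$$
\|X\|_2=1,\quad \|X-Z\|_2\le\epsilon<1\quad\Longrightarrow\quad \Delta\big(XX^\dagger,\,ZZ^\dagger/\|Z\|_2^2\big)\le\epsilon. \tag{2}
$$

An *unraveling* is a random process of unit vectors $\psi_t$ that starts in the initial state and satisfies

$$
\mathbb E\big[\,|\psi_t\rangle\langle\psi_t|\ \big|\ \text{history up to time }s\,\big]=e^{(t-s)\mathcal L}\big(|\psi_s\rangle\langle\psi_s|\big),\qquad s\le t. \tag{3}
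$$

This covers quantum jumps, diffusive schemes, and adaptive schemes that mix the Lindblad operators nonlocally.

For a family of equations indexed by $L$, we call a method **efficient** if it represents the evolution exactly, at all times, with bond dimension $\mathrm{poly}(L)$. For LPTNs we also require a bounded ancilla dimension, and for QTs one unraveling suffices.

A method **fails** if there are $c>0$ and $t_*=\mathrm{poly}(L)$ such that the corresponding condition below holds for all large $L$, all $t\ge t_*$, and all bond dimensions up to $2^{L^c}$.

- MPDO: every matrix product operator $\sigma$, positive or not, has $\|\rho(t)-\sigma\|_1\ge1-2^{-L^c}$.
- LPTN: every LPTN $\sigma$, with any ancilla dimension, has $\Delta(\rho(t),\sigma)\ge1-2^{-L^c}$.
- QT: every unraveling has $\mathbb E\max_\mu|\langle\mu|\psi_t\rangle|^2\le2^{-L^c}$, where $\mu$ runs over normalized MPSs.

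There are eight ways to label the three methods as efficient or failing. The two in which LPTNs are efficient and MPDOs fail are impossible.

**Theorem 1.** *Each of the other six patterns is realized by Eq. (1) with $d=12$, $H=0$, and time-independent nearest-neighbor Lindblad operators. The operators have norm at most one, and their number per bond is bounded.*

**Theorem 2.**

*(a) Let $0<\epsilon<1$. Every MPDO of bond dimension $D$ is within trace distance $\epsilon$ of an LPTN with ancilla dimension $d$ and*

$$
\log\chi=O\big((DL/\epsilon^2)^{1/3}\log^2(DL/\epsilon)\big).
$$

*(b) For all large $L$ there is an explicit MPDO $\rho$ with $d=8$ and $D\le112$ such that every LPTN $\sigma$ with $\chi\le2^{L^{1/73}}$ has $\Delta(\rho,\sigma)\ge1-2^{-L^{1/73}}$.*

**Theorem 3.** *Let $\rho$ be a state of rank $D$ across $A|B$, where $A$ and $B$ have arbitrary finite dimensions.*

*(a) The mutual information satisfies $I(A:B)\le\log D$, and equality can occur.*

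*(b) $E_P\le1+(1+\sqrt D)\log(2D+2)$. Moreover, for $0<\epsilon<1$, $\rho$ is within trace distance $\epsilon$ of a state of purification rank at most $(D+1)^{\lceil\sqrt D/\epsilon\rceil}$.*

*(c) For every $0\le\alpha<1$, the Rényi-$\alpha$ entanglement of purification is unbounded on states with $D\le10$.*

## III. Bounds for the Three Tensor Network Representations

We start with the upper bounds that hold for all MPDOs. We then turn to the lower bound for LPTNs and to the estimate needed for QTs.

### A. Matrix Product Density Operators

#### 1. Mutual information

**Lemma 1.** *If $\rho$ has rank $D$ across $A|B$, there is a state $\sigma_B$ with $\rho\le D\,\rho_A\otimes\sigma_B$.*

*Proof.* The operators $\mathrm{Tr}_A[(O\otimes\mathbb 1)\rho]$ with Hermitian $O$ form a real space of dimension $D$. Choose an Auerbach basis of this space for the trace norm. Such bases were used in Ref. [15] to merge truncations. Together with the Hahn-Banach theorem, this gives Hermitian operators $E_i$ and $F_i$ with

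$$
\|E_i\|_1=\|F_i\|=1,\qquad \mathrm{Tr}(F_iE_j)=\delta_{ij}.
$$

Then $\rho=\sum_{i=1}^DA_i\otimes E_i$ with $A_i=\mathrm{Tr}_B[(\mathbb 1\otimes F_i)\rho]$. Since $\mathbb 1\pm F_i\ge0$, we have $\rho_A\pm A_i\ge0$. Splitting $E_i=E_i^+-E_i^-$ into positive and negative parts gives

$$
\rho_A\otimes|E_i|-A_i\otimes E_i=(\rho_A-A_i)\otimes E_i^++(\rho_A+A_i)\otimes E_i^-\ge0 .
$$

Sum over $i$ and set $\sigma_B=\sum_i|E_i|/D$. ∎

The mutual information is the minimum over $\sigma_B$ of the relative entropy of $\rho$ with respect to $\rho_A\otimes\sigma_B$. Lemma 1 and operator monotonicity of the logarithm bound it by $\log D$. The state $D^{-1}\sum_i|ii\rangle\langle ii|$ attains this value. This proves Theorem 3(a).

#### 2. Entanglement of purification

Reference [10] builds purifications from polynomials in $\rho$. We use polynomials in the ratio of $\rho$ to the product state of Lemma 1, which removes the dependence on the dimension.

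Let $\tau=\rho_A\otimes\sigma_B$ and work on its support. The operator $Y=\tau^{-1/2}\rho\,\tau^{-1/2}/D$ satisfies $0\le Y\le\mathbb 1$ and has rank at most $D$ across the cut. The operator $X=\sqrt D\,\tau^{1/2}Y^{1/2}$ purifies $\rho$.

In terms of the Chebyshev polynomials $\mathsf T_j$,

$$
\sqrt y=\frac2\pi-\frac4\pi\sum_{j\ge1}\frac{(-1)^j}{4j^2-1}\,\mathsf T_j(2y-1),\qquad 0\le y\le1 .
$$

The truncation $f_k$ of this series at degree $k\ge1$ has error at most $1/(\pi k)$. Hence $X_k=\sqrt D\,\tau^{1/2}f_k(Y)$ has rank at most $(D+1)^k$. Since $\|\tau^{1/2}\|_2=1$,

$$
\|X-X_k\|_2\le\frac{\sqrt D}{\pi k}. \tag{4}
$$

With Eq. (2), this proves the second claim of Theorem 3(b).

For the first claim, let $\lambda_1\ge\lambda_2\ge\dots$ be the squared Schmidt coefficients of $X$. Draw $i$ with probability $\lambda_i$ and set $K=\lceil\log i/\log(D+1)\rceil$. The Eckart-Young theorem and Eq. (4) give $\Pr[K>k]\le D/(\pi k)^2$. Thus

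$$
\mathbb EK\le1+\int_0^\infty\min\Big\{1,\frac{D}{\pi^2k^2}\Big\}\,dk\le1+\sqrt D .
$$

Gibbs' inequality, with reference distribution $2^{-k-1}$, bounds the entropy of $K$ by $1+\mathbb EK$. Given $K$, the index $i$ takes at most $(D+1)^K$ values. The entropy of $\lambda$ is therefore at most $1+\mathbb EK\log(2D+2)$, which completes Theorem 3(b).

#### 3. Conversion of an MPDO into an LPTN

The purification above depends on the cut, whereas an LPTN needs one purification for all cuts. We show that $\sqrt\rho$ serves this purpose.

**Lemma 2.** *Let $\rho$ be a state on $L$ sites with rank $D$ across a cut, and let $0<\delta\le1/12$. There is an operator $Z$ with $\|\sqrt\rho-Z\|_2\le12\delta$ whose rank $r$ across this cut satisfies*

$$
\log r=O\big(\sqrt D\,\delta^{-1}\log^2(DL/\delta)\big).
$$

*Proof.* Let $\mathcal N=d^L$. Round every eigenvalue of $\rho_A$ and $\sigma_B$, including zero, up to the next number $2^j/\mathcal N$ with integer $j\ge0$. The resulting operators $\tau_A,\tau_B$ each have trace at most $3$ and at most $J=O(L)$ distinct eigenvalues. Set $\tau=\tau_A\otimes\tau_B$ and $\rho'=\rho+\delta^2\tau$. Then

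$$
\delta^2\tau\le\rho'\le2D\tau,\qquad\mathrm{Tr}\rho'\le10,\qquad\|\sqrt\rho-\sqrt{\rho'}\|_2\le\|\rho-\rho'\|_1^{1/2}\le3\delta, \tag{5}
$$

where we used Lemma 1 and the Powers-Størmer inequality.

For $s>0$ define $R_s=(\tau+s)^{-1/2}$ and $M_s=R_s(\rho'+s)R_s$. By Eq. (5), the spectrum of $M_s$ lies in $[\delta^2,2D]$ for every $s$. We use the representation

$$
\sqrt{\rho'}=\frac1\pi\int_0^\infty\rho'(\rho'+s)^{-1}\frac{ds}{\sqrt s}=\frac1\pi\int_0^\infty\rho'R_sM_s^{-1}R_s\frac{ds}{\sqrt s}.
$$

We have $\|\rho'(\rho'+s)^{-1}\|_2\le\min\{\sqrt{\mathcal N},10/s\}$. The ranges $s<\delta^2/\mathcal N$ and $s>\delta^{-2}$ therefore contribute at most $\delta$ and $7\delta$, respectively.

Define $Z$ by dropping these two ranges and replacing $M_s^{-1}$ with $f(M_s)$. Here $f$ is a polynomial that approximates $1/y$ on $[\delta^2,2D]$ within

$$
\zeta=\frac{\delta}{2\sqrt D\,\ln(\mathcal N/\delta^4)} .
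$$

Standard Chebyshev approximation of the inverse achieves this with degree $k=O(\sqrt D\,\delta^{-1}\log(DL/\delta))$. The replacement changes the integrand, in Hilbert-Schmidt norm, by at most

$$
\|\sqrt{\rho'}\|_2\,\|\sqrt{\rho'}R_s\|\,\zeta\,\|R_s\|\,s^{-1/2}\le\sqrt{20D}\,\zeta/s .
$$

Its total contribution is thus at most $\delta$. The four errors add up to at most $12\delta$.

It remains to bound the rank. The operator $Z$ lies in the span of the words $g_0(\tau)\rho\,g_1(\tau)\cdots\rho\,g_j(\tau)$ with $j\le k+1$ and arbitrary functions $g_i$. Every function of $\tau$ is a combination of tensor products of spectral projectors of $\tau_A$ and $\tau_B$. Let $\Pi_a$ be those of $\tau_A$, and insert $\rho=\sum_iA_i\otimes E_i$. All resulting factors on $A$ lie in the span of the operators $\Pi_{a_0}A_{i_1}\Pi_{a_1}\cdots A_{i_j}\Pi_{a_j}$. There are at most $(2DJ)^{k+2}$ of these. ∎

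*Proof of Theorem 2(a).* Let $b=\lceil(DL/\epsilon^2)^{1/3}\rceil$. If $b\ge L$, use $\sqrt\rho$ itself. Otherwise, split the chain into groups of $b$ sites, the last possibly shorter. Apply Lemma 2 with $\delta=(\epsilon/12)\sqrt{b/L}$ at each of the fewer than $L/b$ cuts between groups.

We now use the standard MPS truncation bound [19]. If a vector is within distance $\epsilon_j$ of Schmidt rank $r$ at each cut $j$, it is within $(\sum_j\epsilon_j^2)^{1/2}$ of one MPS of bond dimension $r$. Applied to $\sqrt\rho$, this gives an operator within distance $\epsilon$ whose rank is at most $r$ between groups. Inside a group, its rank is at most $rd^{2b}$. Thus

$$
\log\chi=O\Big(b+\epsilon^{-1}\sqrt{DL/b}\,\log^2(DL/\epsilon)\Big),
$$

and Eq. (2) finishes the proof. ∎

### B. Locally Purified Tensor Networks

#### 1. A distribution that is hard to purify

From here on, $m$ is a sufficiently large odd integer and $n=m^3$. For $x\in\{\pm1\}^n$ and $S\subseteq\{1,\dots,n\}$, let $N=\sum_{i\in S}x_i$. On the pairs with $|S|=m$ define the probability distribution

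$$
p(x,S)=2^{-n}\binom nm^{-1}\frac{2N^2-1}{2m-1}. \tag{6}
$$

It is positive because $N$ is odd.

A nonnegative function $q(x,S)$ has *psd rank* at most $r$ if $q(x,S)=\mathrm{Tr}(A_xB_S)$ for positive semidefinite $r\times r$ matrices. Taking Gram matrices shows that this holds whenever

$$
q(x,S)=\Big\|\sum_{\beta=1}^r a_{x,\beta}\otimes b_{S,\beta}\Big\|^2 \tag{7}
$$

for some vectors $a_{x,\beta},b_{S,\beta}$. In particular, measuring both sides of a state of purification rank $r$ gives psd rank at most $r$ [11].

**Lemma 3.** *Every probability distribution $q$ of psd rank at most $2^m$ satisfies $\|p-q\|_1\ge1/(4m^{3/2})$.*

This is a variant of the lower bound of Ref. [12], and we claim no new exponent for psd rank. Appendix A proves it in the form that we need.

#### 2. From one cut to a chain

The distance in Lemma 3 tends to zero. It can be amplified because an LPTN is constrained at all cuts at once.

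**Lemma 4.** *Fix a block of sites, a cut inside it, a state $\varrho$ of the block, and a measurement on the block. Suppose that every state of purification rank at most $\chi$ gives outcomes at total variation distance at least $\gamma$ from those of $\varrho$. Then every LPTN $\sigma$ of bond dimension $\chi$ on $M$ consecutive blocks satisfies*

$$
\Delta(\varrho^{\otimes M},\sigma)\ge1-e^{-M\gamma^2/2}.
$$

*Proof.* Measure the blocks from left to right. All earlier measurements act to the left of the cut in the current block. The conditional state of this block therefore has purification rank at most $\chi$.

The overlap $\sum_o\sqrt{p_oq_o}$ of its outcome distribution with that of $\varrho$ is then at most $\sqrt{1-\gamma^2}$. Summing over the outcomes from the last block to the first bounds the overlap of the joint distributions by $(1-\gamma^2)^{M/2}$. Their total variation distance is at least one minus their overlap, and at most $\Delta$. ∎

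#### 3. Construction with constant bond dimension

The rank of $p$ grows with $n$ because $N^2$ has many terms. We generate these terms with two pairs of entangled pointers. The construction borrows the observation that a few terms across a cut can single out a maximally entangled state [20], and the penalty technique of Ref. [21].

A block has $n$ left sites and $n$ right sites. Each site contains one data qubit and two pointer qubits, so $d=8$. The left data qubits store $x$, and the right data qubits store the indicator bits $s_i$ of an arbitrary set $S$.

On each half, each of the two rows of pointer qubits holds exactly one excitation, with position states $|1\rangle,\dots,|n\rangle$. Pointer operators, including the identity, are extended by zero outside this sector. Define $\mathsf X|j\rangle=|j+1\bmod n\rangle$ and $\mathsf Z|j\rangle=e^{2\pi\mathrm ij/n}|j\rangle$. For row $a=1,2$, let

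$$
h_a=4-(\mathsf X\otimes\mathsf X+\mathsf Z\otimes\mathsf Z^\dagger+\text{h.c.}),
$$

where the tensor product is between the two halves.

The unitaries $\mathsf X\otimes\mathsf X$ and $\mathsf Z\otimes\mathsf Z^\dagger$ commute, and their eigenvalues are $n$th roots of unity. Their only common fixed vector is $\Phi=n^{-1/2}\sum_j|jj\rangle$. Hence $\Phi$ spans the kernel of $h_a$. The other eigenvalues lie between $4\sin^2(\pi/n)\ge16/n^2$ and $8$.

The operators $\hat x_a=\sum_j|j\rangle\langle j|_a\,x_j$ on the left and $\hat s_a=\sum_j|j\rangle\langle j|_a\,s_j$ on the right read the data under a pointer. Let $\omega$ be the diagonal state of independent bits $s_i$ with mean $m/n$, conditioned on odd $|S|$. We define

$$
\Gamma=n^6(h_1+h_2)+2n^2\,\hat x_1\hat x_2\otimes\hat s_1\hat s_2-1,\qquad\varrho=\frac{\Gamma\omega}{\mathrm{Tr}(\Gamma\omega)}. \tag{8}
$$

*Positivity.* The operator $\Gamma$ is block diagonal in $(x,S)$. For odd $|S|$,

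$$
\langle\Phi\Phi|\Gamma|\Phi\Phi\rangle=2N^2-1\ge1 .
$$

The last two terms of $\Gamma$ together have norm at most $v=2n^2+1$. Take a vector whose components along and orthogonal to $\Phi\Phi$ have norms $u_1$ and $u_2$. Its expectation value is at least

$$
u_1^2-2vu_1u_2+(16n^4-v)u_2^2\ge(u_1-vu_2)^2,
$$

because $16n^4\ge v^2+v$. Thus $\varrho$ is a state.

*Bond dimension.* The operator $\Gamma\omega$ is a sum of ten products across the central cut, so its rank there is at most $10$. Across a cut inside either half, $\mathsf X$ has rank at most $4$. The pointer identity, $\mathsf Z$, $\hat x_a$, $\hat s_a$, and $\omega$ each have rank at most $2$. Every term has one factor per pointer row and the factor $\omega$, and four terms contain a shift. Hence $D\le4\cdot16+6\cdot8=112$.

*Distance from LPTNs.* Measure the data qubits and test the pointers for $\Phi\Phi$. Report $(x,S)$ if the test succeeds and $|S|=m$, and report failure otherwise.

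On $\varrho$, the outcome $(x,S)$ has probability $\kappa\,p(x,S)$ for a constant $\kappa$. The most likely value of $|S|$ under $\omega$ is $m$, so it has probability at least $1/(n+1)$. Also $\mathrm{Tr}(\Gamma\omega)\le2^nn^4\|\Gamma\|\le19\cdot2^nn^{10}$. Therefore

$$
\kappa\ge\frac{2m-1}{19\,n^{10}(n+1)}\ge\frac{m^{-32}}{19}.
$$

Now take a state of purification rank at most $\chi_0=\lfloor2^m/n^2\rfloor$. Write its probabilities of successful outcomes as $\kappa'q(x,S)$ with normalized $q$. Since $\Phi\Phi$ is a sum of $n^2$ product vectors, Eq. (7) shows that $q$ has psd rank at most $2^m$. If $\kappa'=0$, take $q$ uniform. We have

$$
\kappa\|p-q\|_1\le\|\kappa p-\kappa'q\|_1+|\kappa-\kappa'|\le2\|\kappa p-\kappa'q\|_1 .
$$

By Lemma 3, the two outcome distributions have total variation distance at least

$$
\frac{\kappa}{16m^{3/2}}\ge m^{-34}. \tag{9}
$$

*Proof of Theorem 2(b).* Apply Lemma 4 with $M=m^{69}$. The state $\varrho^{\otimes M}$ occupies $2m^{72}$ sites and has $D\le112$. Its distance from every LPTN with $\chi\le\chi_0$ is at least $1-e^{-m/2}$. For given $L$, choose the largest odd $m$ that fits and pad with product sites. Since $L^{1/73}=o(m)$, the claim follows. ∎

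*Proof of Theorem 3(c).* Take any purification of $\varrho$, with decreasing squared Schmidt coefficients $\lambda_i$ at the central cut. Truncate it to rank $\chi_0$. Equations (2) and (9) show that the discarded weight satisfies $\sum_{i>\chi_0}\lambda_i\ge m^{-68}$. Each discarded $\lambda_i$ is at most $1/\chi_0$, so $\sum_i\lambda_i^\alpha\ge m^{-68}\chi_0^{1-\alpha}$. The Rényi entropy is at least $\log\chi_0-68\log m/(1-\alpha)$, which diverges with $m$. ∎

### C. Quantum Trajectories

Consider $30m$ qubit pairs $(a_i,b_i)$ and an arbitrary spectator system. Place the spectator and all $a_i$ on the left of a cut, and all $b_i$ on the right. For each pair, choose $P_i$ independently and uniformly among the $16$ two-qubit Pauli operators, and set

$$
U_P=\bigotimes_i e^{\mathrm i\pi P_i/4}.
$$

**Lemma 5.** *Let $\mathcal V$ be a subspace of dimension at most $K$, and let $\Pi_P$ project onto $U_P\mathcal V$. For all but a fraction $K2^{-m}$ of the choices of $P$, every unit vector $\mu$ of Schmidt rank at most $2^m$ satisfies $\|\Pi_P\mu\|^2\le2^{-m}$.*

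*Proof.* The purity of the left half is the expectation value of its swap operator in two copies of the state. For one qubit, the swap is $F_a=\frac12\sum_{j=0}^3\sigma_j^a\otimes\sigma_j^a$.

Conjugation by $e^{\mathrm i\pi P_i/4}$ fixes a nontrivial Pauli operator with probability $1/2$. Otherwise it yields, up to a sign, a uniformly random one of the eight Pauli operators that anticommute with it. On average, $F_a$ is therefore mapped to

$$
\tfrac12+\tfrac18(2F_a-1)(2+F_b).
$$

The eigenvalues of this operator are $7/8$, $5/8$, $-5/8$, and $1/8$. The pairs are independent, and the spectator swap has norm one. For every unit vector $e$, the average purity of the left half of $U_Pe$ is thus at most $(7/8)^{30m}\le2^{-5m}$.

The overlap $|\langle\mu|U_Pe\rangle|^2$ is at most the sum of the $2^m$ largest squared Schmidt coefficients of $U_Pe$. This sum is at most $(2^m\cdot\text{purity})^{1/2}$. Summing over an orthonormal basis of $\mathcal V$ and using concavity gives $\mathbb E\max_\mu\|\Pi_P\mu\|^2\le K2^{-2m}$. Markov's inequality proves the claim. ∎

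## IV. Lindblad Equations That Separate the Methods

We first turn a circuit into a time-independent Lindblad equation. Three circuits then provide the examples. The parentheses in their headings list the methods that remain efficient.

### A. Setup of the dissipative evolution

Consider $G$ nearest-neighbor two-qubit channels applied in sequence to $w$ wires that start in $|0\rangle$. We combine dissipative computation [22] with the moving register of Ref. [23].

The chain has sites $0,\dots,Gw$. Each site carries a qubit and one of six control symbols: empty $\circ$, occupied $\bullet$, or one of the heads $\blacktriangleright,\vartriangleright,\vartriangleleft,\circlearrowleft$. Initially all qubits are in $|0\rangle$, and the control string is $\circ\blacktriangleright\bullet^{w-1}\circ\cdots\circ$.

If gate $g$ acts on wires $(j,j+1)$, assign it to the bond $(i,i+1)$ with $i=(g-1)w+j$. Assign the identity to all other bonds. The rules on bond $(i,i+1)$ are:

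| Old symbols | New symbols | Channel on the qubits |
|---|---|---|
| $\blacktriangleright\ \bullet$ | $\bullet\ \blacktriangleright$ | assigned gate |
| $\vartriangleright\ \bullet$ | $\bullet\ \vartriangleright$ | identity |
| $\blacktriangleright\ \circ$ | $\vartriangleleft\ \bullet$ | swap |
| $\vartriangleright\ \circ$ | $\vartriangleleft\ \bullet$ | swap |
| $\bullet\ \vartriangleleft$ | $\vartriangleleft\ \bullet$ | swap |
| $\circ\ \vartriangleleft$ | $\circ\ \circlearrowleft$ | identity |
| $\circlearrowleft\ \bullet$ | $\circ\ \blacktriangleright$ if $w$ divides $i$, otherwise $\circ\ \vartriangleright$ | identity |

Each rule and each Kraus operator $K$ of its channel contributes the Lindblad operator $|\text{new}\rangle\langle\text{old}|\otimes K$.

Exactly one rule applies at each step until the head $\blacktriangleright$ reaches the last site. One round trip of the head takes $2w+1$ steps and shifts the wires by one site, preserving their order. A gate is applied once in every $w$ round trips. With $T_0=w(2w+1)$, gate $g$ is therefore executed strictly between steps $(g-1)T_0$ and $gT_0$.

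Let $c_0,\dots,c_T$ be the successive control strings, which are all distinct. Here $T<GT_0$. For any state supported on these strings, the diagonal blocks $\rho_{jj}=\langle c_j|\rho|c_j\rangle$ obey the closed equations

$$
\dot\rho_{jj}=\mathcal E_j(\rho_{j-1,j-1})-\rho_{jj}, \tag{10}
$$

where $\mathcal E_j$ is the channel of step $j$. The first term is absent for $j=0$, and the second for $j=T$. The step number is thus a rate-one Poisson process stopped at $T$. Writing $\pi_j(t)$ for its distribution, we obtain

$$
\rho(t)=\sum_{j=0}^T\pi_j(t)\,|c_j\rangle\langle c_j|\otimes\rho^{(j)}, \tag{11}
$$

where $\rho^{(j)}$ is a state of the circuit with extra qubits in $|0\rangle$ inserted. This has four consequences.

1. If all circuit states have MPDO bond dimension at most $D$, then $\rho(t)$ has bond dimension at most $(T+1)D$.
2. If all circuit states are product states, then $\rho(t)$ is an LPTN with $\chi\le T+1$ and ancilla dimension $12$. To see this, copy the control symbols to the ancillas and purify each qubit.
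3. If all gates are classical stochastic maps, choose Kraus operators that send basis states to multiples of basis states. The usual jump unraveling then has bond dimension one.
4. For $t\ge2T$, the Chernoff bound gives $\pi_T(t)\ge1-e^{-T/4}$. Partial traces increase neither bond dimensions nor trace norms. Lower bounds on the approximation error for any interval of output wires therefore hold for $\rho(t)$, up to $2e^{-T/4}$.

### B. Sorting a classical chain (QT and MPDO)

Circuit 1 prepares $m^4$ adjacent copies of the distribution (6) with classical gates. Each copy is prepared in two stages.

The first stage samples the bits in the order $x_1,s_1,x_2,s_2,\dots$. The conditional distribution of $(x_i,s_i)$ depends on the past only through the counters $\sum_{j<i}s_j$ and $\sum_{j<i}x_js_j$. A register of $O(\log m)$ bits stores the counters, samples the next pair, and moves on by swaps. It is reset at the end of the block.

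By enumerating the counter values, each update can be implemented exactly with $\mathrm{poly}(m)$ nearest-neighbor Boolean gates and biased coin flips on $O(\log m)$ adjacent wires. Between updates, the rank across any cut is $\mathrm{poly}(m)$, because the two sides are independent given $O(\log m)$ bits. An operation on $O(\log m)$ wires increases a rank by at most a factor $\mathrm{poly}(m)$. The ranks therefore also remain polynomial during an update.

The second stage uses swaps to sort the block into $x_1,\dots,x_n,s_1,\dots,s_n$. We have

$$
p\propto\mathbf 1\Big[\sum_is_i=m\Big]\Big(2\sum_{i,j}x_ix_js_is_j-1\Big).
$$

Across *any* bipartition of the bits, the first factor has rank at most $m+1$ and the second has rank at most $n^2+1$. The MPDO bond dimension thus stays polynomial throughout the sorting.

MPDOs and QTs are therefore efficient. For LPTNs, apply Lemmas 3 and 4 with the computational-basis measurement, $\gamma=1/(8m^{3/2})$, and $M=m^4$. Every LPTN with $\chi\le2^m$ has distance at least $1-e^{-m/128}$ from the output.

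### C. Shared random bits (QT)

Circuit 2 draws $2m$ random bits, copies them, and sorts the copies to the right of the originals. It gives an advantage of the kind already found in Ref. [8], and we include it to complete the classification. All its gates are classical.

Across the central cut, the output distribution is the $4^m\times4^m$ matrix $4^{-m}\mathbb 1$. If an operator $\sigma$ has rank at most $2^m$ across this cut, its diagonal entries form a matrix $\Sigma$ of rank at most $2^m$. The entrywise $\ell_1$ norm dominates the trace norm, so

$$
\|\rho_{\rm out}-\sigma\|_1\ge\sum_{y,z}\big|4^{-m}\delta_{yz}-\Sigma_{yz}\big|\ge\|4^{-m}\mathbb 1-\Sigma\|_1\ge1-2^{-m}.
$$

### D. Random control at infinite temperature (MPDO and LPTN)

Circuit 3 acts on $30m$ cells. Each cell has a pair $(a_i,b_i)$ and four seed qubits, whose basis states label $P_i$. The circuit may be preceded by other circuits on wires to its left, which then act as spectators. It has four stages.

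1. Replace every $a_i$ and $b_i$ by the maximally mixed state. Let $g_0$ be the total number of gates up to this point.
2. Pause for $3g_0$ identity gates.
3. Replace every seed qubit by the maximally mixed state.
4. Apply $U_P$, controlled by the seeds, using $O(1)$ two-qubit unitaries per cell. Then sort the $a_i$ to the left of the $b_i$ and the seeds.

Stage 4 acts unitarily on a maximally mixed state. All states of this circuit are therefore product states, so MPDOs and LPTNs are efficient.

A trajectory, in contrast, must commit to a pure state during the pause, before the seeds are drawn. Fix any unraveling, and set $j_0=g_0T_0$, $s=2j_0$, and $t\ge3T$. Note that $j_0\ge m$ and $t-s\ge2T$.

Almost surely $\psi_s$ lies in the support of $\rho(s)$. It is thus a superposition of the control strings $c_j$, with all unused qubits in $|0\rangle$. For $j_0\le j\le4j_0$, the circuit is in its pause and the seeds are still in $|0\rangle$. The component at such a $c_j$ is therefore specified by a vector $v_j$ on the pairs and spectators. By Eq. (11) and the Chernoff bound, all other components have expected total weight at most $2e^{-j_0/4}$.

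Let $\mathcal V$ be the span of the $v_j$. It has dimension at most $T+1$ and depends only on $\psi_s$. Call $P$ *good* if the conclusion of Lemma 5 holds for it, and define

$$
\Pi=|c_T\rangle\langle c_T|\otimes\sum_{P\text{ good}}|P\rangle\langle P|\otimes\Pi_P,
$$

with the wires in their final positions and the unused qubits in $|0\rangle$.

By Eqs. (3) and (10), each $v_j$ contributes to the conditional average state at time $t$ with its weight $\|v_j\|^2$. It reaches $c_T$ with probability at least $1-e^{-T/4}$. It then yields a uniformly random $P$ together with the vector $U_Pv_j\in U_P\mathcal V$. Consequently

$$
\mathbb E\|(\mathbb 1-\Pi)\psi_t\|^2\le2e^{-j_0/4}+e^{-T/4}+(T+1)2^{-m}.
$$

Let $\mu$ be a normalized MPS of bond dimension at most $2^m$. Projecting the controls, seeds, and unused qubits onto basis states does not increase its Schmidt ranks. Applying Lemma 5 to each seed component gives $\|\Pi\mu\|^2\le2^{-m}$. Finally, $|\langle\mu|\psi_t\rangle|\le\|\Pi\mu\|+\|(\mathbb 1-\Pi)\psi_t\|$. Since $T=\mathrm{poly}(m)$, we conclude that

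$$
\mathbb E\max_\mu|\langle\mu|\psi_t\rangle|^2\le e^{-\Omega(m)}. \tag{12}
$$

### E. Combination of the examples

*Proof of Theorem 1.* Run the listed circuits one after another, on disjoint intervals of wires ordered from left to right. Convert the combined circuit as in Sec. IV A.

| Circuits | QT | MPDO | LPTN |
|---|---|---|---|
| none | efficient | efficient | efficient |
| 1 | efficient | efficient | fails |
| 1, 2 | efficient | fails | fails |
| 3 | fails | efficient | efficient |
| 1, 3 | fails | efficient | fails |
| 1, 2, 3 | fails | fails | fails |

Every circuit state is a tensor product over the intervals. Consequences 1–3 of Eq. (11) therefore give all the efficient entries. Consequence 4 gives the failures of MPDOs and LPTNs, and Eq. (12) gives those of QTs.

The chain length and $T$ are polynomial in $m$. The lower bounds hold up to bond dimension $2^m$, with corrections $e^{-\Omega(m)}$. For given $L$, choose the largest odd $m$ that fits and pad with decoupled sites. The definitions of Sec. II are then met with $t_*=3T$ and a sufficiently small $c>0$. ∎

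## V. Conclusions

The complementarity observed in Ref. [1] holds asymptotically, with one qualification. QTs are incomparable with both density-matrix methods, even when the unraveling and the purification are chosen optimally. An LPTN, however, gains at most a square root in bond dimension over an MPDO, and it can lose superpolynomially. There are also Lindblad equations for which the MPDO is the only efficient representation of the three.

At constant MPDO bond dimension and constant error, the worst-case bond dimension of a local purification is $\exp[L^{\Theta(1)}]$. Von Neumann entropies do not reveal this cost. By Theorem 3, the hard states of Theorem 2(b) have bounded mutual information and bounded entanglement of purification at every cut.

These results concern bond dimensions, not the running time of a particular integrator. The examples are engineered and spatially inhomogeneous, and the exponents $1/73$ and $1/3$ do not match. The QT bound uses Eq. (3), so it does not cover schemes that resample a whole ensemble. We leave open whether an MPDO of small bond dimension can be far from every mixture of MPSs of polynomial bond dimension.

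## Appendix A: Approximate psd rank of the classical distribution

We prove Lemma 3. The knapsack functional and the degree reduction on a random set $S$ follow Ref. [12]. A Chebyshev filter takes the place of their entropy-based approximation.

**The functional.** Let $g$ be a function on $\{\pm1\}^m$. Average it over the strings with sum $N$, and interpolate the $m+1$ averages by a polynomial $\bar g(N)$ of degree at most $m$. Set $\tilde{\mathbb E}g=\bar g(0)$. For odd $m$, the theorem of Grigoriev and Laurent [24] states that

$$
\tilde{\mathbb E}|g|^2\ge0\qquad\text{whenever }\deg g\le(m-1)/2. \tag{A1}
$$

Lagrange interpolation gives $\tilde{\mathbb E}g=\mathbb E_z[W(z)g(z)]$ for uniform $z$. On strings with sum $N$,

$$
|W(z)|=\frac{(m!!)^2}{|N|\,m!}\le\frac{m!!}{(m-1)!!}\le\sqrt m .
$$

The last step uses $(2j-1)(2j+1)\le(2j)^2$. Let $x_S$ be the restriction of $x$ to $S$. Since $\tilde{\mathbb E}1=1$ and $\tilde{\mathbb E}N^2=0$,

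$$
\sum_{x,S}p(x,S)\,W(x_S)=-\frac1{2m-1}. \tag{A2}
$$

**Normalization.** Write $q(x,S)=\mathrm{Tr}(A_xB_S)$ with matrices of size at most $2^m$. After restricting to the support of $\sum_SB_S$ and rescaling by its square root, we may assume $\sum_SB_S=\mathbb 1$. Then $\sum_x\mathrm{Tr}A_x=1$.

Let $\mathcal G$ be the collection of sets with $\|B_S\|\le4^m/\binom nm$. Since $\sum_S\mathrm{Tr}B_S\le2^m$, it contains all but a fraction $2^{-m}$ of the sets. Define the Hermitian matrix

$$
\Lambda(x)=\sum_{S\in\mathcal G}W(x_S)B_S .
$$

It has norm at most $\sqrt m$ and degree at most $m$ in $x$. We show that it is almost positive for almost all $x$.

**Positivity on low-degree polynomials.** Let $Q(x)=\sum_IQ_I\prod_{i\in I}x_i$ be a matrix polynomial of degree at most $\ell=2m^{14/5}$. For each $S$, split $Q=Q_S^{\rm lo}+Q_S^{\rm hi}$, where $Q_S^{\rm hi}$ contains the terms with $|I\cap S|>m/2$. For fixed $I$, a union bound shows that this happens for at most a fraction $\theta=2^m(\ell/n)^{m/2}$ of the sets $S$.

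With $\mathbb E$ the uniform average over $x$, Parseval's identity gives

$$
\sum_{S\in\mathcal G}\mathbb E\|B_S^{1/2}Q_S^{\rm hi}\|_2^2\le4^m\theta\,\mathbb E\|Q\|_2^2,
$$

$$
\sum_{S\in\mathcal G}\mathbb E\|B_S^{1/2}Q_S^{\rm lo}\|_2^2\le\sum_{S\in\mathcal G}\mathbb E\|B_S^{1/2}Q\|_2^2\le\mathbb E\|Q\|_2^2 .
$$

Now consider

$$
\mathbb E\,\mathrm{Tr}(Q^\dagger\Lambda Q)=\sum_{S\in\mathcal G}\mathbb E\big[W(x_S)\,\|B_S^{1/2}Q\|_2^2\big].
$$

If $Q$ is replaced by $Q_S^{\rm lo}$, each summand is nonnegative. Indeed, Eq. (A1) applies to every matrix entry once the variables outside $S$ are fixed. By the Cauchy-Schwarz inequality and the two bounds above, the replacement changes the sum by at most $2\sqrt{m\,4^m\theta}\;\mathbb E\|Q\|_2^2$.

Because $\ell/n=2m^{-1/5}$, this prefactor decays faster than exponentially in $m$. With $\eta=1/(8m)$, we obtain for large $m$

$$
\mathbb E\,\mathrm{Tr}\big[Q^\dagger(\Lambda+\eta/2)Q\big]\ge0. \tag{A3}
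$$

**Negative eigenvalues are rare.** Let $k=\lceil m^{9/5}\rceil$, and apply Eq. (A3) to

$$
Q=\mathsf T_k\Big(\mathbb 1-\frac{\Lambda+\eta/2}{\sqrt m}\Big),
$$

whose degree is at most $km\le\ell$.

Every eigenvalue of $\Lambda(x)$ contributes at most $2\sqrt m$ to the trace. For eigenvalues of at least $-\eta/2$, this holds because $|\mathsf T_k|\le1$ on $[-1,1]$. Smaller eigenvalues contribute a negative amount.

Moreover, $\mathsf T_k(1+y)\ge\frac12(1+\sqrt{2y})^k$ for $y\ge0$. An eigenvalue below $-\eta$ therefore contributes at most

$$
-\frac\eta8\Big(1+\frac{m^{-3/4}}{\sqrt8}\Big)^{2k}=-e^{\Omega(m^{21/20})}.
$$

There are at most $2^m$ eigenvalues. By Eq. (A3), the set $\mathcal B$ of strings $x$ for which $\Lambda(x)$ has an eigenvalue below $-\eta$ thus has uniform probability at most $2^{-m}$.

**The test.** Let $W'(x,S)=W(x_S)$ if $x\notin\mathcal B$ and $S\in\mathcal G$, and let $W'=0$ otherwise. Then

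$$
\sum_{x,S}q\,W'=\sum_{x\notin\mathcal B}\mathrm{Tr}\big(A_x\Lambda(x)\big)\ge-\frac1{8m}.
$$

The distribution $p$ is at most $2m$ times the uniform distribution. Equation (A2) therefore gives

$$
\sum_{x,S}p\,W'\le-\frac1{2m-1}+4m^{3/2}2^{-m}\le-\frac3{8m}.
$$

Since $|W'|\le\sqrt m$, we conclude that $\|p-q\|_1\ge1/(4m^{3/2})$. ∎
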